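\documentclass[11pt]{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Prob}[1]{\mathbf{Pr}\!\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\!\left[#1\right]}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\etal}{\textit{et~al.}}

\title{A Shortcut to the Center of the Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Har-Peled and Jones showed that a $(1-\gamma)/(d+2)^2$-centerpoint
    of a point set in $\R^d$ can be found in $\tO(d^7)$ randomized
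    time. We give an elementary proof of their theorem that takes about
    a page. One inequality, proved by induction, replaces their random
    walk analysis, and one use of Markov's inequality replaces the
    relative approximation theorem. The resulting bounds are slightly
    better: a $1/(d+2)^2$-centerpoint is computed in
    $O(d^7\log^2(d/\varphi))$ time, with failure probability at most
    $\varphi$.
\end{abstract}

\section{Introduction}

\paragraph*{Notation.}
All hidden constants are absolute, and $\tO(\cdot)$ suppresses
logarithmic factors. Logarithms have base two, and in running times
they are understood to be at least one. As in earlier work, the input
is an array, and arithmetic on reals and drawing a random index take
constant time.

\paragraph*{Computing centerpoints.}
Let $P$ be a set of $n$ points in $\R^d$. A point $z\in\R^d$ is an
\emph{$\alpha$-centerpoint} of $P$ if it avoids every closed halfspace
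that holds fewer than $\alpha n$ points of $P$. Such a point exists for
$\alpha=1/(d+1)$. Clarkson \etal~\cite{cemst} reached
$\alpha=\Omega(1/d^2)$ in $\tO(d^9)$ time, by repeatedly replacing the
whole point set with Radon points of random tuples. Har-Peled and Jones
\cite{hj} replace one point at a time instead. Their main theorem states
that, for $\gamma,\varphi\in(0,1)$, one can compute a
$\frac{1-\gamma}{(d+2)^2}$-centerpoint, with probability at least
$1-\varphi$, in time
\begin{equation}\label{eq:hj}
    O\bigl(\gamma^{-4}d^7\log^3 d\,\log^3(\gamma^{-1}\varphi^{-1})\bigr).
\end{equation}
Their proof compares the number of points in a halfspace with a biased
random walk. It bounds the drift of the walk, the chance that it escapes
upward, the number of visits to each level, and the time spent at each
level. The dependence on $n$ is then removed by the relative
approximation theorem \cite{lls,hs}.

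\paragraph*{Later work.}
The closest later result is due to da Fonseca and Dutta \cite{fd}. They
return to rounds, and bound the probability that several random points
of a round share a bad halfspace. This takes a recursion over tuples,
an analysis of collisions, Chernoff bounds, and relative approximations.
For points in general position they obtain the faster time $\tO(d^6)$
(with Gaussian elimination), at a quality about four times lower than
that of \cite{hj}.

Deeper points can be found at a higher or bit-dependent cost.
Cherapanamjeri \cite{che} gets close to an $\Omega(1/d)$-centerpoint in
polynomial time of high degree. Dutta and Pisula \cite{dp} reach quality
$\Omega(1/(d\log d\log\log d))$ by combining the random walk of
\cite{hj} with linear programming, and a recent preprint \cite{tv}
announces exact Tverberg partitions in time polynomial in the bit length
of the input. None of these results gives the bound \eqref{eq:hj}.

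\paragraph*{Our results.}
We show that the round-based algorithm of Clarkson \etal, run on a
random sample with suitable parameters, already achieves the theorem of
Har-Peled and Jones, even with $\gamma=0$. See Theorem~\ref{thm:main}.
No general position is assumed. The proof rests on two observations.
\begin{enumerate}[label=(\Alph*),itemsep=2pt]
    \item \textbf{One inequality covers all the rounds.}
    The probability of ending outside a fixed convex set is at most a
    linear function plus an exponential function of the fraction of
    points that start outside it. This bound reproduces itself from one
    round to the next, so there are no phases, stopping times or tail
    bounds. See Lemma~\ref{lem:rounds}.

    \item \textbf{The sample need not approximate the input.}
    We draw many more points than the algorithm reads. The unread points
    are independent of the output, so an output that is shallow for $P$
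    has a noticeable chance of being shallow for the sample as well.
    This involves a single halfspace and only its expected number of
    points. See Lemma~\ref{lem:transfer}.
\end{enumerate}

\paragraph*{Borrowed ideas.}
The rounds, the quadratic bound for one Radon point, and the use of a
union bound over halfspaces come from \cite{cemst}. As pointed out in
\cite{fd}, the rounds are related to amplification in monotone circuits
\cite{val,hmp}. Analyzing a single output point, rather than the whole
last round, is also done in \cite{fd}. The exponential term in (A) is
the usual one from Chernoff bounds and drift analysis \cite{haj}. The
argument in (B) adapts the ghost sample of Vapnik and Chervonenkis
\cite{vc}, with a long ghost sample as in \cite{kpw}. The independence
of unread points is the principle behind sample compression \cite{fw}.

\paragraph*{Paper organization.}
Section~\ref{sec:background} recalls the two textbook facts that we use.
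Section~\ref{sec:main} contains the algorithm and its entire analysis.

\section{Background}
\label{sec:background}

Throughout, $t=d+2$ and $\alpha=1/t^2$. Sequences of points may have
repeated entries, and these are counted with multiplicity.

\subsection{Halfspaces}

The following is the Sauer--Shelah bound for halfspaces, whose VC
dimension is $d+1$. See \cite[Chapter~10]{mat}.

\begin{fact}\label{fact:count}
    Closed halfspaces cut out at most
    $\sum_{i=0}^{d+1}\binom{N}{i}\le N^{d+1}$ different subsets from
    any $N\ge2$ points in $\R^d$.
\end{fact}

\subsection{Radon points}

\begin{fact}[Radon]\label{fact:radon}
    From a sequence $p_1,\ldots,p_t$ in $\R^d$ one can compute,
    deterministically and in $O(d^3)$ time, a point that belongs to
    every convex set containing at least $t-1$ entries of the sequence.
    We call it the \emph{Radon point} of the sequence.
\end{fact}

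\begin{proof}
    Gaussian elimination gives $\lambda\ne0$ with $\sum_i\lambda_i=0$
    and $\sum_i\lambda_ip_i=0$. The point
    $\sum_{\lambda_i>0}\lambda_ip_i\big/\sum_{\lambda_i>0}\lambda_i$ is
    a convex combination of the entries with $\lambda_i>0$, and also of
    the entries with $\lambda_i<0$. A set that misses at most one entry
    contains one of these two groups.
\end{proof}

\section{Approximating the centerpoint via Radon rounds}
\label{sec:main}

\subsection{Radon rounds}

\subsubsection{Setup}

Fix a positive integer $m$. A \emph{round} replaces a nonempty sequence
$Q$ of points by a sequence of $m$ new points. Each new point is the
Radon point of $t$ uniformly random entries of $Q$, and all $tm$ draws
are independent. Let $z_j(Q)$ be a uniformly random entry of the
sequence obtained from $Q$ after $j$ rounds.

\paragraph*{Intuition.}
Suppose that a small fraction $x$ of the entries lies outside a convex
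set. A round roughly squares $x$, up to a factor of $t^2/2$, so below a
threshold of order $1/t^2$ the fraction tends to shrink. Either it
shrinks too slowly, or an unlucky round carries it over the threshold.
The next lemma has one term for each of these risks.

\subsubsection{Analysis}

\begin{lemma}\label{lem:rounds}
    Let $C$ be a convex set, let $x$ be the fraction of the entries of
    $Q$ that lie outside $C$, and let $\rho=\frac43\alpha$. For every
    $j\ge0$,
    \[
        \Prob{z_j(Q)\notin C}\ \le\ (2/3)^j\,x+2^{m(x-\rho)}.
    \]
\end{lemma}

\begin{proof}
    We use induction on $j$, for all $Q$ at once. If $j=0$ the left side
    equals $x$, and if $x\ge\rho$ the right side is at least $1$. So let
    $j\ge1$ and $x<\rho$. By Fact~\ref{fact:radon}, a new point can lie
    outside $C$ only if two of its $t$ draws do. Hence the $m$ points of
    the first round lie outside $C$ independently, each with the same
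    probability
    \[
        p\ \le\ \binom t2x^2\ \le\ \frac{t^2}{2}\rho x\ =\ \frac23x.
    \]
    Let $y$ be the fraction of them that lie outside $C$. Since
    $e^{2/3}<2$, we have
    \[
        \Ex{y}=p\le\tfrac23x
        \qquad\text{and}\qquad
        \Ex{2^{my}}=(1+p)^m\le e^{2mx/3}\le2^{mx}.
    \]
    Condition on the first round, and apply the induction hypothesis to
    the remaining $j-1$ rounds. This gives
    \[
        \Prob{z_j(Q)\notin C}
        \le\Ex{(2/3)^{j-1}y+2^{m(y-\rho)}}
        \le(2/3)^jx+2^{m(x-\rho)}.\qedhere
    \]
\end{proof}

\subsection{Approximating a centerpoint}

\subsubsection{The algorithm}

Let $k$ be a positive integer, to be chosen later, and set
\[
    m=6t^2k\qquad\text{and}\qquad N=6t^3m.
\]
Draw a sequence $S$ of $N$ independent uniformly random points of $P$.
Perform $2k$ rounds starting from $S$, and output $z=z_{2k}(S)$.

\subsubsection{Analysis}

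Let $\mathcal F$ be the event that $z$ is not an $\alpha$-centerpoint of
$P$. Call a closed halfspace \emph{thin} if it contains at most
$\frac76\alpha N=7tm$ entries of $S$, and let $\mathcal T$ be the event
that $z$ lies in a thin halfspace. We first bound the probability of
$\mathcal T$, and then compare $\mathcal F$ with $\mathcal T$.

\begin{lemma}\label{lem:thin}
    $\Prob{\mathcal T}\le2N^{d+1}2^{-k}$.
\end{lemma}

\begin{proof}
    Condition on $S$. For a thin halfspace $h$, let
    $C_h=\conv(S\setminus h)$. This set is disjoint from $h$, and the
    fraction of $S$ outside it is at most
    $\frac76\alpha=\rho-\frac16\alpha$. By Lemma~\ref{lem:rounds},
    \[
        \Prob{z\notin C_h}\le(2/3)^{2k}+2^{-m\alpha/6}\le2\cdot2^{-k}.
    \]
    If $\mathcal T$ occurs, then $z$ lies outside some $C_h$. By
    Fact~\ref{fact:count} there are at most $N^{d+1}$ different sets
    $C_h$, and the union bound completes the proof.
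\end{proof}

\begin{lemma}\label{lem:transfer}
    $\Prob{\mathcal F}\le N\cdot\Prob{\mathcal T}$.
\end{lemma}

\begin{proof}
    Only the first round reads $S$, and it reads at most $tm$ entries.
    Condition on all the random indices used in the rounds and in
    selecting the output, and on the values of the entries of $S$ that
    were read. This determines $z$, while the unread entries of $S$
    remain uniformly distributed in $P$.

    Suppose that $\mathcal F$ occurs, and fix a closed halfspace
    $h\ni z$ with $|h\cap P|<\alpha n$. The number $Y$ of entries of $S$
    in $h$ has conditional expectation at most $tm+\alpha N=7tm$. By
    Markov's inequality, $Y\ge7tm+1$ has conditional probability at most
    $7tm/(7tm+1)$. So with conditional probability at least
    $1/(7tm+1)\ge1/N$, the halfspace $h$ is thin and $\mathcal T$
    occurs. Averaging over the conditioning gives
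    $\Prob{\mathcal T}\ge\Prob{\mathcal F}/N$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
    Let $P$ be a set of $n$ points in $\R^d$, and let
    $\varphi\in(0,1)$. In $O\bigl(d^7\log^2(d/\varphi)\bigr)$ time one
    can compute a point that is a $1/(d+2)^2$-centerpoint of $P$ with
    probability at least $1-\varphi$.
\end{theorem}

\begin{proof}
    Let $\ell=\lceil20\log(t/\varphi)\rceil$ and $k=t\ell$, so that
    $N=36t^6\ell$. As $t\ge3$ and $\ell\le2^{\ell/2}$, we have
    $N2^{-\ell}\le36t^6(\varphi/t)^{10}\le\varphi/2$. By
    Lemmas~\ref{lem:thin} and~\ref{lem:transfer},
    \[
        \Prob{\mathcal F}\le2N^{d+2}2^{-k}
        =2\bigl(N2^{-\ell}\bigr)^t\le\varphi.
    \]
    Drawing $S$ takes $O(dN)=O(d^7\ell)$ time. The rounds compute
    $2km=12t^4\ell^2$ Radon points, in $O(d^3)$ time each. The total is
    $O(d^7\ell^2)$.
\end{proof}

\begin{remark}
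    Theorem~\ref{thm:main} implies the theorem of Har-Peled and Jones
    for all $\gamma,\varphi\in(0,1)$. Indeed, the output is in
    particular a $\frac{1-\gamma}{(d+2)^2}$-centerpoint, and
    $\log^2(d/\varphi)=O(\log^2d\,\log^2\varphi^{-1})$, so the running
    time is within \eqref{eq:hj}. The algorithm of \cite{fd} remains
    faster by roughly a factor of $d$, at its lower quality.
\end{remark}

\end{document}
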